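\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Notation}[Thm]{Notation}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimrok}{\dim_{\mathrm{Rok}}}
\newcommand{\dimnuc}{\dim_{\mathrm{nuc}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Rokhlin dimension for free flows via moving maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hirshberg, Szab\'o, Winter and Wu that a free flow on a finite dimensional, locally compact, metrizable space $Y$ has finite Rokhlin dimension and a crossed product of finite nuclear dimension. In place of long thin covers, we use the maximum of one generic function over a moving time window. The argument also improves both estimates: the Rokhlin dimension is at most one, which is optimal, and the nuclear dimension is at most $4\dim(Y)+3$.
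\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\noindent
Rokhlin-type lemmas express that a free action looks, on long pieces of orbits, like a translation. In $C^*$-dynamics they are a principal means of passing from a dynamical system to the structure of its crossed product. For flows, the relevant property was isolated by Kishimoto \cite{Kis}, who asked for approximately central unitaries that are approximate eigenvectors of any prescribed frequency. Such unitaries are subject to topological obstructions. Following the discrete case \cite{HWZ}, Hirshberg, Szab\'o, Winter and Wu \cite{HSWW} allowed $n+1$ normal contractions in place of one unitary, and called the least possible $n$ the Rokhlin dimension of the flow.

Their main result \cite[Theorem E]{HSWW} concerns a free flow on a locally compact metrizable space $Y$ of finite covering dimension. It says that the induced flow $\alpha$ on $C_0(Y)$ has finite Rokhlin dimension and that $C_0(Y)\rtimes_\alpha\R$ has finite nuclear dimension, a key hypothesis in Elliott's classification program. With the convention $\dim^{+1}=\dim+1$, their estimates are
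\[
\dimrok^{+1}(\alpha)\leq 5\cdot\dim^{+1}(Y),\qquad
\dimnuc^{+1}(C_0(Y)\rtimes_\alpha\R)\leq 10\cdot\big(\dim^{+1}(Y)\big)^2 .
\]
We give a direct proof of the following sharper statement (see Theorems~\ref{Thm:Rokhlin} and~\ref{Thm:nuclear}).

\begin{thmintro}\label{Thm:main}
Suppose that $\Phi$ is a free flow on a locally compact metrizable space $Y$ with $\dim(Y)<\infty$, and write $\alpha$ for the induced flow on $C_0(Y)$. Then
\[
\dimrok(\alpha)\leq 1\qquad\text{and}\qquad
\dimnuc^{+1}(C_0(Y)\rtimes_\alpha\R)\leq 4\cdot\dim^{+1}(Y).
\]
\end{thmintro}

The proof in \cite{HSWW} starts from the long thin covers of Bartels, L\"uck and Reich \cite{BLR}, in the simplified form due to Kasprowski and R\"uping \cite{KR}. These are built by cutting overlapping flow boxes against one another, within an induction on the dimension of the set left uncovered. The covers are then converted, by way of nerve complexes, into colored partitions of unity that are almost constant along the flow. Finally, a permanence theorem proved with central sequence algebras gives the bound on nuclear dimension. Later work has widened the scope of this method, to flows that are not free \cite{HW} and to other acting groups \cite{EFR,CFW}. All proofs known to us pass through covers of this kind.

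Our argument needs no control of the multiplicity of a cover, no induction, no simplicial complexes and no permanence theorem. It rests on one observation: for a generic continuous function $f$, the \emph{moving maximum}
\[
y\longmapsto\max_{|t|\leq r}f(\Phi_t(y))
\]
is nonconstant along every orbit that meets a given compact set. Indeed, the maxima over $d+2$ disjoint time windows can be perturbed independently, and their equality amounts to $d+1$ equations on a slice of dimension at most $d$. By comparing a short window with a long one, we obtain a slowly varying function whose high and low regions both fail to contain a full orbit. On each of the two regions an explicit integral defines a function $\tau$ that increases at unit speed along the flow. Suitable cut-offs of the two functions $e^{-ip\tau}$ are the Rokhlin elements, and level sets of the two functions $\tau$ supply the subalgebras needed for nuclear dimension.

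Several ingredients have earlier sources. The construction of slices goes back to Whitney \cite{Whi} and Bebutov. Perturbing a function independently on disjoint translates of a small set is the method of Jaworski-type embedding theorems (see \cite{Gut}), and local maxima are a familiar way of selecting markers in probability. Our formula for $\tau$ is a continuous-time variant of the expected stopping time used by Lindenstrauss \cite{Lin}; for smooth vector fields, the existence of such functions is classical \cite[Section 6.4]{DH}. Averaging along the flow and cutting a circle into two overlapping arcs are taken from \cite{HSWW}. The subalgebras attached to tubes appear in \cite{HW,EFR}, and we assemble their approximations as in \cite[Section 8]{GWY}. That two regions should suffice is suggested by the case of $\Z$-actions \cite{GWY,ALSS}, where the known argument for non-minimal actions relies on the marker property \cite{Gut,Sza}. What we believe to be new is the use of moving maxima in Section~\ref{Sec:slow}, and the resulting proof and bounds for flows.

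\section{Preliminaries}

\noindent
We first set up notation and state the standard results that the proof uses.

\begin{Notation}
Throughout, $Y$ is a locally compact metrizable space of covering dimension $d<\infty$, and $\Phi$ is a continuous action of $\R$ on $Y$ without periodic points. We put $\alpha_t(f)=f\circ\Phi_{-t}$ for $f\in C_0(Y)$. For $J\subset\R$ and $X\subset Y$, we write $\Phi_J(X)=\{\Phi_t(y)\mid t\in J,\ y\in X\}$.

We also fix a continuous function $\kappa\colon[0,1]\to[0,1]$ with Lipschitz constant at most $5$ such that
\begin{equation}\label{eq:kappa}
\kappa(x)^2+\kappa(1-x)^2=1\quad\text{for all }x,\qquad \kappa=0\text{ on }[\tfrac23,1].
\end{equation}
For instance, let $\kappa=1$ on $[0,\frac13]$ and $\kappa(x)=\cos\big(\frac{3\pi}{2}(x-\frac13)\big)$ on $[\frac13,\frac23]$.
\end{Notation}

\begin{Def}[{\cite{HSWW}}]\label{Def:Rokhlin}
For a separable $C^*$-algebra $A$, let $A_\infty=\ell^\infty(\N,A)/c_0(\N,A)$, and let $F_\infty(A)$ be the quotient of $A_\infty\cap A'$ by the annihilator of $A$. A flow $\alpha$ on $A$ induces an action $\tilde\alpha$ on $F_\infty(A)$. One writes $\dimrok(\alpha)\leq n$ if for each $p\in\R$ there are normal contractions $x^{(0)},\dots,x^{(n)}\in F_\infty(A)$ such that $\sum_j x^{(j)*}x^{(j)}=1$ and $\tilde\alpha_t(x^{(j)})=e^{ipt}x^{(j)}$ for all $t$ and $j$. (The last equation makes $t\mapsto\tilde\alpha_t(x^{(j)})$ continuous.)
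\end{Def}

\begin{Rmk}\label{Rmk:local}
For $A=C_0(Y)$ it suffices to check the following condition.
\begin{itemize}
\item[(R$_n$)] For all $p\in\R$, $T>0$, $0<\eps\leq1$ and every compact $K\subset Y$, there are contractions $x^{(0)},\dots,x^{(n)}\in C_0(Y)$ such that, on $K$,
\[
\sum_j|x^{(j)}|^2=1\quad\text{and}\quad|\alpha_t(x^{(j)})-e^{ipt}x^{(j)}|\leq\eps\quad\text{for }|t|\leq T.
\]
\end{itemize}
Indeed, if $C_0(Y)$ is separable, take an increasing sequence of compact sets $K_k$ whose interiors cover $Y$, and apply (R$_n$) with $K=K_k$, $T=k$ and $\eps=1/k$. The resulting sequences represent elements as in Definition~\ref{Def:Rokhlin}. If $C_0(Y)$ is not separable, we read $\dimrok(\alpha)\leq n$ as (R$_n$), which implies the local formulation of Rokhlin dimension in \cite{HSWW}.
\end{Rmk}

\begin{Def}[{\cite{WZ}}]
A $C^*$-algebra $A$ has $\dimnuc(A)\leq n$ if its identity map can be approximated in norm, on any finite subset, by a composition $A\xrightarrow{\varphi}F\xrightarrow{\psi}A$ of the following form: $F=F^{(0)}\oplus\dots\oplus F^{(n)}$ is finite dimensional, $\varphi$ is completely positive and contractive (c.p.c.), and $\psi$ restricts to a c.p.c.\ order zero map on each $F^{(k)}$. It is enough to consider finite subsets of a dense subalgebra.
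\end{Def}

\begin{Notation}\label{Not:crossed}
The algebra $C_0(Y)\rtimes_\alpha\R$ is the completion of $C_c(\R\times Y)$, with operations
\[
(a*b)(t,y)=\int_\R a(r,y)\,b(t-r,\Phi_{-r}(y))\,dr,\qquad a^*(t,y)=\overline{a(-t,\Phi_{-t}(y))}.
\]
For $y\in Y$, let $\pi_y(a)$ be the operator on $L^2(\R)$ with kernel $(u,v)\mapsto a(u-v,\Phi_u(y))$. Since $\R$ is amenable, the norm is the reduced norm \cite[Section 7.2]{Wil}, so that
\begin{equation}\label{eq:norm}
\|a\|=\sup_{y\in Y}\|\pi_y(a)\|\leq\|a\|_1:=\int_\R\sup_{y\in Y}|a(t,y)|\,dt .
\end{equation}
A bounded continuous function $g$ on $Y$ is a multiplier, and
\[
(gag)(t,y)=g(y)\,a(t,y)\,g(\Phi_{-t}(y)).
\]
\end{Notation}

Besides Tietze's theorem, we use three facts.
\begin{enumerate}
\item[(F1)] Every subspace $S\subset Y$ has $\dim(S)\leq d$. If $S$ is compact, then every continuous map $S\to\R^{d+1}$ is a uniform limit of continuous maps that omit $0$. See \cite[Theorem 4.1.7]{Eng} and \cite[Theorem VI.1]{HuW}.
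\item[(F2)] If $S$ is a second countable, locally compact Hausdorff space and $H$ is a separable Hilbert space, then $\dimnuc(C_0(S,\mathcal K(H)))\leq\dim(S)$. See \cite[Proposition 2.4 and Corollary 2.8]{WZ}.
\item[(F3)] A c.p.c.\ map from a $C^*$-subalgebra of $A$ to a finite dimensional $C^*$-algebra extends to a c.p.c.\ map on $A$. This is Arveson's theorem; see \cite[Theorem 1.6.1 and Proposition 2.2.1]{BO}.
\end{enumerate}

\section{Moving maxima and slowly varying functions}
\label{Sec:slow}

\noindent
In this section we construct a function that varies slowly along the flow, yet runs through its whole range on every invariant subset of a given compact set. We begin with the classical existence of slices.

\begin{Lemma}\label{Lemma:slice}
Let $y_0\in Y$ and $R>0$. There is a compact set $S\subset Y$ such that $(t,s)\mapsto\Phi_t(s)$ is injective on $[-R,R]\times S$, and $\Phi_\R(S)$ is a neighborhood of $y_0$.
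\end{Lemma}

\begin{proof}
Choose a continuous $g\colon Y\to\R$ with $g(y_0)=0$ and $g(\Phi_1(y_0))=1$, and put $\theta(y)=\int_0^1g(\Phi_u(y))\,du$. Then
\[
\tfrac{d}{dt}\,\theta(\Phi_t(y))=g(\Phi_{t+1}(y))-g(\Phi_t(y)),
\]
which is positive for $(t,y)$ near $(0,y_0)$. So there are $\eps\in(0,2R)$ and a compact neighborhood $N$ of $y_0$ such that $t\mapsto\theta(\Phi_t(y))$ is strictly increasing on $[-\eps,\eps]$ for all $y\in N$. By freeness and compactness, we may shrink $N$ so that $\Phi_t(N)\cap N=\emptyset$ whenever $\eps\leq|t|\leq2R$. Set
\[
S=\{y\in N\mid\theta(y)=\theta(y_0)\}.
\]
If $s$ and $\Phi_t(s)$ lie in $S$ and $|t|\leq2R$, then $|t|<\eps$, and hence $t=0$ by monotonicity. This gives injectivity.

Pick $\eta\in(0,\eps]$ with $\Phi_{[-\eta,\eta]}(y_0)$ in the interior of $N$. For all $y$ close to $y_0$, we have $\Phi_{[-\eta,\eta]}(y)\subset N$ and $\theta(\Phi_{-\eta}(y))<\theta(y_0)<\theta(\Phi_\eta(y))$. By the intermediate value theorem, the orbit of such a point $y$ meets $S$.
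\end{proof}

\begin{Notation}
For $f\in C_b(Y,\R)$ and $r>0$, the \emph{moving maximum} of $f$ is the continuous function
\[
m_rf(y)=\max_{|t|\leq r}f(\Phi_t(y)).
\]
Note that $\|m_rf-m_rf'\|\leq\|f-f'\|$ in the supremum norm.
\end{Notation}

\begin{Lemma}\label{Lemma:generic}
Let $K\subset Y$ be compact and $r>0$. There is $f\in C_b(Y,\R)$ such that every orbit meeting $K$ contains a point $z$ with
\[
m_{4r}f(z)\geq m_rf(z)+1 .
\]
\end{Lemma}

\begin{proof}
Apply Lemma~\ref{Lemma:slice} with $R=(3d+4)r$. By compactness, we obtain finitely many slices such that every orbit meeting $K$ meets one of them. For one such slice $S$ and $f\in C_b(Y,\R)$, define $D_Sf\colon S\to\R^{d+1}$ by
\[
D_Sf(s)=\Big(m_rf\big(\Phi_{3jr}(s)\big)-m_rf\big(\Phi_{3(j-1)r}(s)\big)\Big)_{j=1}^{d+1}.
\]
The set of those $f$ for which $D_Sf$ omits $0$ is open in $C_b(Y,\R)$, since $S$ is compact. We claim that it is dense.

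Given $f$ and $\eps>0$, use (F1) to find a continuous $v\colon S\to[-\eps,\eps]^{d+1}$ such that $D_Sf+v$ omits $0$. The intervals $[3jr-r,3jr+r]$, for $j=0,\dots,d+1$, are disjoint and lie in $[-R,R]$. Hence the formula
\[
e(\Phi_t(s))=v_1(s)+\dots+v_j(s)\qquad(s\in S,\ |t-3jr|\leq r),
\]
with the empty sum for $j=0$, defines a continuous function on a compact subset of $Y$. Extend it to $e\in C_b(Y,\R)$ with $\|e\|\leq(d+1)\eps$. As $e$ is constant on each of these orbit segments, we get $D_S(f+e)=D_Sf+v$. This proves the claim.

A finite intersection of dense open sets is nonempty, so there is one $f$ such that $D_Sf$ omits $0$ for each of our slices. After multiplying $f$ by a large positive constant, every value $D_Sf(s)$ has a coordinate of modulus at least $1$. Thus every orbit meeting $K$ contains points $z$ and $z'=\Phi_{\pm3r}(z)$ with $m_rf(z')\geq m_rf(z)+1$. Finally, $m_{4r}f(z)\geq m_rf(z')$.
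\end{proof}

\begin{Prop}\label{Prop:slow}
Let $K\subset Y$ be compact and $\delta>0$. There is a continuous function $h\colon Y\to[0,1]$ such that
\begin{enumerate}
\item $|h(\Phi_t(y))-h(y)|\leq\delta|t|$ for all $y\in Y$ and $t\in\R$;
\item $h$ takes both values $0$ and $1$ on every nonempty closed invariant set $Z\subset K$.
\end{enumerate}
\end{Prop}

\begin{proof}
Put $L=1/(2\delta)$, and take $f$ from Lemma~\ref{Lemma:generic} with $r=2L$. Define
\[
\gamma=\min\{1,\ m_{9L}f-m_Lf\},\qquad h(y)=\frac1{2L}\int_{-L}^L\gamma(\Phi_t(y))\,dt .
\]
Since $0\leq\gamma\leq1$, the function $h$ takes values in $[0,1]$ and satisfies (1).

Let $Z$ be as in (2), and let $w$ be a point where $f|_Z$ attains its maximum. For $|t|\leq L$, both $m_Lf(\Phi_t(w))$ and $m_{9L}f(\Phi_t(w))$ equal $f(w)$. Hence $h(w)=0$. Next, let $z\in Z$ be a point given by Lemma~\ref{Lemma:generic}. For $|t|\leq L$ we have
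\[
m_{9L}f(\Phi_t(z))\geq m_{8L}f(z)\geq m_{2L}f(z)+1\geq m_Lf(\Phi_t(z))+1 .
\]
Hence $h(z)=1$.
\end{proof}

\section{Time functions and Rokhlin dimension}
\label{Sec:time}

\noindent
We now show that time can be measured continuously on any compact set that contains no full orbit. Proposition~\ref{Prop:slow} provides two such sets, and this gives the first half of Theorem~\ref{Thm:main}.

\begin{Lemma}\label{Lemma:time}
Let $C\subset Y$ be a compact set containing no full orbit. There is a continuous function $\tau\colon Y\to\R$ such that $\tau(\Phi_t(y))=\tau(y)+t$ whenever the orbit segment between $y$ and $\Phi_t(y)$ lies in $C$.
\end{Lemma}

\begin{proof}
We may assume $C\neq\emptyset$. Fix a compatible metric on $Y$, and for $y\in C$ and $s\geq0$ put
\[
G(y,s)=\lambda\int_0^s\dist(\Phi_{-u}(y),C)\,du ,
\]
where $\lambda>0$ will be chosen shortly. No backward half-orbit stays in $C$, since its limit set would be a nonempty invariant subset of $C$. So the open sets $\{y\in C\mid G(y,s)>0\}$, which increase with $s$, cover $C$. By compactness, we can choose $R$ and then $\lambda$ such that $G(\,\cdot\,,R)\geq1$ on $C$. Define
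\[
\tau(y)=\int_0^\infty\max\{0,\,1-G(y,s)\}\,ds\qquad(y\in C).
\]
The integrand vanishes for $s\geq R$, so $\tau$ is continuous on $C$. Extend it continuously to $Y$.

By symmetry, it suffices to treat $t\geq0$. If $\Phi_{[0,t]}(y)\subset C$, then $G(\Phi_t(y),s)=0$ for $0\leq s\leq t$, and $G(\Phi_t(y),t+s)=G(y,s)$ for $s\geq0$. Therefore $\tau(\Phi_t(y))=t+\tau(y)$.
\end{proof}

\begin{Prop}\label{Prop:two}
Let $K\subset Y$ be compact, $T>0$ and $0<\eps\leq1$. For $j=0,1$ there are continuous functions $h_j\colon Y\to[0,1]$ and $\tau_j\colon Y\to\R$, and relatively compact open sets $V_j\supset K\cap\supp(h_j)$, such that
\begin{enumerate}
\item $h_0^2+h_1^2=1$;
\item $|h_j(\Phi_t(y))-h_j(y)|\leq\eps$ for $y\in Y$ and $|t|\leq T$;
\item $\tau_j(\Phi_t(y))=\tau_j(y)+t$ for $y\in V_j$ and $|t|\leq T$.
\end{enumerate}
\end{Prop}

\begin{proof}
Choose a relatively compact open set $V\supset K$. Take $h$ from Proposition~\ref{Prop:slow}, applied to the compact set $\Phi_{[-T,T]}(\overline V)$ and $\delta=\eps/(5T)$. Put
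\begin{align*}
h_0&=\kappa\circ h, & V_0&=\{y\in V\mid h(y)<\tfrac34\},\\
h_1&=\kappa\circ(1-h), & V_1&=\{y\in V\mid h(y)>\tfrac14\}.
\end{align*}
By the choice of $\kappa$, we have $V_j\supset K\cap\supp(h_j)$, and (1) and (2) hold.

Let $C_j=\Phi_{[-T,T]}(\overline{V_j})$. Since $\delta T<\frac14$, we have $h<1$ on $C_0$ and $h>0$ on $C_1$. Neither set contains a full orbit, because $h$ would take both values $0$ and $1$ on its closure. Lemma~\ref{Lemma:time}, applied to $C_j$, gives $\tau_j$ satisfying (3).
\end{proof}

\begin{Thm}\label{Thm:Rokhlin}
We have $\dimrok(\alpha)\leq1$.
\end{Thm}

\begin{proof}
We verify (R$_1$) from Remark~\ref{Rmk:local}. Given $p,T,\eps,K$, take $h_j,\tau_j,V_j$ from Proposition~\ref{Prop:two}. Choose $\chi\in C_c(Y)$ with $0\leq\chi\leq1$ and $\chi=1$ on $\Phi_{[-T,T]}(K)$, and set
\[
x^{(j)}=\chi\, h_j\,e^{-ip\tau_j}\qquad(j=0,1).
\]
Then $|x^{(0)}|^2+|x^{(1)}|^2=1$ on $K$. For $y\in K$ and $|t|\leq T$, we have
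\[
\big|x^{(j)}(\Phi_{-t}(y))-e^{ipt}x^{(j)}(y)\big|=\big|h_j(\Phi_{-t}(y))-h_j(y)\big|\leq\eps .
\]
Here the equality is clear if $h_j(y)=0$. Otherwise $y\in V_j$, and it follows from Proposition~\ref{Prop:two}(3).
\end{proof}

\section{Nuclear dimension of the crossed product}
\label{Sec:nuclear}

\noindent
Write $A=C_0(Y)\rtimes_\alpha\R$. In this section we read each time function modulo a large period. This cuts out an open tube, whose convolution algebra can be written down explicitly.

\begin{Lemma}\label{Lemma:tube}
Let $V\subset Y$ be open and relatively compact, and let $M>0$. Suppose that $\tau\colon Y\to\R$ is continuous and that $\tau(\Phi_t(y))=\tau(y)+t$ for $y\in V$ and $|t|\leq2M$. Then there is a $C^*$-subalgebra $B\subset A$ with $\dimnuc(B)\leq d$ that contains every $a\in C_c(\R\times Y)$ whose support lies in
\begin{equation}\label{eq:support}
\big(-\tfrac M3,\tfrac M3\big)\times\big\{y\in V\bigm|\dist(\tau(y),2M\Z)\leq\tfrac{2M}3\big\}.
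\end{equation}
\end{Lemma}

\begin{proof}
Put $I=(-M,M)$ and $U=\Phi_I(V)$. Then $U$ is open and relatively compact, and
\begin{equation}\label{eq:clock}
\tau(\Phi_t(y))=\tau(y)+t\qquad(y\in U,\ t\in I).
\end{equation}
The set $S=U\cap\tau^{-1}(2M\Z)$ is locally compact and second countable, and $\dim(S)\leq d$ by (F1).

On the open set where $\tau\notin M+2M\Z$, let $\omega(y)\in I$ be the representative of $\tau(y)$ modulo $2M$; it depends continuously on $y$. Let $W$ be the open set of those $y$ for which $\omega(y)$ is defined and $\Phi_{-\omega(y)}(y)\in U$. By \eqref{eq:clock}, the maps
\[
(s,u)\mapsto\Phi_u(s)\qquad\text{and}\qquad y\mapsto\big(\Phi_{-\omega(y)}(y),\omega(y)\big)
\]
are mutually inverse homeomorphisms between $S\times I$ and $W$. Consequently, $(s,u,v)\mapsto(u-v,\Phi_u(s))$ is a homeomorphism from $S\times I\times I$ onto the open set
\[
E=\{(t,y)\in\R\times W\mid\omega(y)-t\in I\}.
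\]
The set $E$ contains \eqref{eq:support}. Let $B$ be the closure of $C_c(E)$ in $A$.

For $a\in C_c(E)$ and $s\in S$, let $k_a(s)$ be the operator on $L^2(I)$ with kernel $(u,v)\mapsto a(u-v,\Phi_u(s))$. If $a,b\in C_c(E)$, then by the formulas in Notation~\ref{Not:crossed}, $a^*$ and $a*b$ vanish off $E$, and for $s\in S$ and $u,v\in I$ we have
\begin{align*}
a^*(u-v,\Phi_u(s))&=\overline{a(v-u,\Phi_v(s))},\\
(a*b)(u-v,\Phi_u(s))&=\int_Ia(u-w,\Phi_u(s))\,b(w-v,\Phi_w(s))\,dw .
\end{align*}
So $C_c(E)$ is a $*$-subalgebra, and $a\mapsto k_a$ is a $*$-homomorphism into $C_0(S,\mathcal K(L^2(I)))$. Its range is dense, since all kernels in $C_c(S\times I\times I)$ occur.

It is also isometric. Fix $y\in Y$. The intervals $r+I$ with $\Phi_r(y)\in S$ are pairwise disjoint, because $(s,u)\mapsto\Phi_u(s)$ is injective on $S\times I$. The kernel of $\pi_y(a)$ vanishes outside the squares $(r+I)\times(r+I)$, and on such a square it is the translated kernel of $k_a(\Phi_r(y))$. Thus $\pi_y(a)$ is unitarily equivalent to the direct sum of these operators and a zero operator. By \eqref{eq:norm}, $\|a\|=\sup_{s\in S}\|k_a(s)\|$.

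Hence $B\cong C_0(S,\mathcal K(L^2(I)))$, and (F2) gives $\dimnuc(B)\leq d$.
\end{proof}

\begin{Thm}\label{Thm:nuclear}
We have $\dimnuc^{+1}(A)\leq4(d+1)$.
\end{Thm}

\begin{proof}
Let $\mathcal F\subset C_c(\R\times Y)$ be finite and $0<\eps\leq1$. Choose $\ell>0$ and a compact set $K\subset Y$ such that all elements of $\mathcal F$ are supported in $[-\ell,\ell]\times K$. Put $M=5\ell/\eps$, and take $h_j,\tau_j,V_j$ from Proposition~\ref{Prop:two} with $T=2M$.

The function $\beta(x)=\kappa(\dist(x,2\Z))$ on $\R$ has Lipschitz constant at most $5$. By \eqref{eq:kappa}, it is supported within distance $\frac23$ of $2\Z$ and satisfies $\beta(x)^2+\beta(x-1)^2=1$. Define
\[
g_{ij}(y)=h_j(y)\,\beta\Big(\frac{\tau_j(y)}M-i\Big)\qquad(i,j\in\{0,1\}),
\]
so that $\sum_{i,j}g_{ij}^2=1$. If $y\in K$, $|t|\leq\ell$ and $g_{ij}(y)\neq0$, then $y\in V_j$, and so
\[
|g_{ij}(\Phi_{-t}(y))-g_{ij}(y)|\leq\eps+\frac{5\ell}M=2\eps .
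\]
For $a\in\mathcal F$ we have
\[
\Big(\sum_{i,j}g_{ij}ag_{ij}-a\Big)(t,y)=a(t,y)\sum_{i,j}g_{ij}(y)\big(g_{ij}(\Phi_{-t}(y))-g_{ij}(y)\big),
\]
and therefore, by \eqref{eq:norm},
\begin{equation}\label{eq:approx}
\Big\|\sum_{i,j}g_{ij}ag_{ij}-a\Big\|\leq8\eps\|a\|_1 .
\end{equation}

Let $B_{ij}\subset A$ be the subalgebra given by Lemma~\ref{Lemma:tube} for $V_j$ and $\tau_j-iM$. For $a\in\mathcal F$, the support of $g_{ij}ag_{ij}$ lies in $[-\ell,\ell]\times(K\cap\supp(g_{ij}))$, and $\ell<M/3$. Hence $g_{ij}ag_{ij}\in B_{ij}$. Choose approximations
\[
B_{ij}\xrightarrow{\ \varphi_{ij}\ }F_{ij}\xrightarrow{\ \psi_{ij}\ }B_{ij}
\]
witnessing $\dimnuc(B_{ij})\leq d$ on these elements, with error at most $\eps$. By (F3), extend each $\varphi_{ij}$ to a c.p.c.\ map on $A$. Put $F=\bigoplus_{i,j}F_{ij}$, and define $\varphi\colon A\to F$ and $\psi\colon F\to A$ by
\[
\varphi(a)=\big(\varphi_{ij}(g_{ij}ag_{ij})\big)_{i,j},\qquad\psi\big((b_{ij})_{i,j}\big)=\sum_{i,j}\psi_{ij}(b_{ij}).
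\]
Then $\varphi$ is c.p.c., and $F$ is a direct sum of $4(d+1)$ ideals on each of which $\psi$ is c.p.c.\ order zero. By \eqref{eq:approx},
\[
\|\psi(\varphi(a))-a\|\leq8\eps\|a\|_1+4\eps\qquad(a\in\mathcal F).
\]
As $\mathcal F$ and $\eps$ were arbitrary, this proves the theorem, and with it Theorem~\ref{Thm:main}.
\end{proof}

\section{Some consequences}

\noindent
The following remarks are not needed for the proof above.

\begin{Rmk}
The bound $\dimrok(\alpha)\leq1$ is optimal. It is shown in \cite{HSWW} that smooth minimal flows on $S^3\times S^3$ do not have Kishimoto's Rokhlin property. Such flows exist and are free, so their Rokhlin dimension is exactly one. We do not claim that the constant $4$ in Theorem~\ref{Thm:nuclear} is optimal.
\end{Rmk}

\begin{Rmk}
Theorem~\ref{Thm:Rokhlin} uses $\dim(Y)<\infty$ only through Lemma~\ref{Lemma:generic}. For a free minimal flow, that lemma holds in any dimension. Indeed, fix $y_0\in Y$ and choose $f$ with $f=0$ on $\Phi_{[-r,r]}(y_0)$ and $f(\Phi_{2r}(y_0))=2$. Then $m_{4r}f>m_rf+1$ on a nonempty open set, which meets every orbit. So every free minimal flow on a locally compact metrizable space has Rokhlin dimension at most one.
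\end{Rmk}

\begin{Rmk}
The tube dimension of a flow, introduced in \cite{HSWW}, measures the least multiplicity of long covers of compact sets by flow boxes. That paper proves the inequality $\dim_{\mathrm{tube}}^{+1}(\Phi)\leq2\cdot\dimrok^{+1}(\alpha)$. Together with Theorem~\ref{Thm:Rokhlin}, it gives $\dim_{\mathrm{tube}}(\Phi)\leq3$ for every free flow on a finite dimensional, locally compact, metrizable space. We do not recover the full covering theorems of \cite{BLR,KR}, which also accommodate periodic orbits and a commuting proper group action.
\end{Rmk}

\end{document}
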